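\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Gelfand-Tsetlin patterns and the crystal of eigenlines of shift of argument subalgebras in types B, C and D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be an orthogonal or symplectic Lie algebra. Rybnikov and Zavalin attached Gelfand-Tsetlin patterns to the eigenlines of a limit shift of argument subalgebra of $U(\g)$ by deforming modules over the twisted Yangians $Y^\mp(2)$ along a path. They conjectured that the spectrum stays simple on a real sector of parameters, so that the result does not depend on the path, and that the crystal of eigenlines becomes Littelmann's crystal of patterns. We prove both conjectures in types B, C and D. The first one needs a sign condition on the parameters, and we show that it fails without it. The entries of a pattern turn out to be inertia indices of explicit Jacobi matrices. They also count the real roots of a Baxter polynomial in prescribed intervals.
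\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Gelfand-Tsetlin limit of shift of argument subalgebras.}

Let $\g_n$ be $\mathfrak{o}_{2n+1}$, $\mathfrak{sp}_{2n}$ or $\mathfrak{o}_{2n}$ (types B, C, D, with $n\ge2$ in type D). The defining representation $W=\C^N$ has a basis of vectors $v_{\pm j}$ of weights $\pm\epsilon_j$, $1\le j\le n$, with one more vector $v_0$ in type B. The simple roots are $\epsilon_j-\epsilon_{j+1}$ for $j<n$, followed by $\epsilon_n$, $2\epsilon_n$ or $\epsilon_{n-1}+\epsilon_n$ respectively. We write $F_{jj}=E_{jj}-E_{-j,-j}$ and embed $\g_{n-1}$ as the annihilator of $v_{\pm1}$.

A regular Cartan element $\chi$ determines the quantum shift of argument subalgebra $\A_\chi\subset U(\g_n)$, see \cite{R,FFTL}. Put
$$\chi_\ve=F_{11}+\ve F_{22}+\dots+\ve^{n-1}F_{nn},\qquad \A=\lim_{\ve\to0}\A_{\chi_\ve}.$$
By Halacheva, Kamnitzer, Rybnikov and Weekes \cite{HKRW}, $\A$ has simple spectrum in every irreducible finite-dimensional module $V_\lambda$, and the set $\E(\lambda)$ of its eigenlines is a crystal isomorphic to $B(\lambda)$.

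Rybnikov and Zavalin computed $\A$, in \cite{RZ1} for types B and C and in \cite{RZ2} for type D. It is generated by the centers of all $U(\g_r)$ and by the images in all $U(\g_r)^{\g_{r-1}}$ of the Bethe subalgebra $\B^\mp\subset Y^\mp(2)$. Here the sign is $-$ in type C and $+$ in types B, D. Thus the study of $\E(\lambda)$ reduces to that of $\B^\mp$ in the multiplicity spaces $V_\lambda^\mu=\operatorname{Hom}_{\g_{n-1}}(V_\mu,V_\lambda)$.

\subsection{Gelfand-Tsetlin patterns.}

Put $k=n$ in types B, C and $k=n-1$ in type D. For highest weights $\lambda$ of $\g_n$ and $\mu$ of $\g_{n-1}$, with all entries in one class modulo $\Z$, set $\mu_0=+\infty$ and
$$\overline\lambda_j=\min(\lambda_j,\mu_{j-1})\quad(j\le k),\qquad\underline\lambda_j=\max(\lambda_{j+1},\mu_j)\quad(j<k).$$
Set $\underline\lambda_k=0$ in types B, C and $\underline\lambda_k=\max(|\lambda_n|,|\mu_{n-1}|)$ in type D. An \emph{intermediate row} is a sequence $\lambda'=(\lambda'_1,\dots,\lambda'_k)$ with
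\begin{equation}\label{between}
\underline\lambda_j\le\lambda'_j\le\overline\lambda_j .
\end{equation}
We require $\lambda'_j\in\lambda_j+\Z$, except that in type B the entry $\lambda'_n$ runs over $\hf\Z$. The number of intermediate rows is $\dim V_\lambda^\mu$. A \emph{pattern} is a chain of highest weights of $\g_n\supset\g_{n-1}\supset\dots\supset\g_1$ with an intermediate row at each step (including the step from $\g_1$ to $0$ in types B, C).

In type B we put $\sigma=0$ if $\lambda'_n\in\lambda_n+\Z$ and $\sigma=1$ otherwise. In the other types $\sigma=0$. To obtain the patterns of \cite{M1,RZ1,RZ2}, replace the last entry $\lambda'_k$ by $\lambda'_k+\sigma/2$, record $\sigma$ separately, reverse the rows and change all signs.

\subsection{Indexing the eigenvectors by patterns.}

To a \emph{string} $\Sigma=\{x,x+1,\dots,y\}$ we attach the evaluation $Y(2)$-module $M[x,y]$ with $\mathfrak{gl}_2$-highest weight $(-x,-y)$. A \emph{chain} is a $Y^\mp(2)$-module
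\begin{equation}\label{chain}
M=M[x_k,y_k]\otimes\dots\otimes M[x_1,y_1]\otimes\C_\gamma ,
\end{equation}
where $\C_\gamma$ is one-dimensional, $\gamma$ is real, and $\gamma=0$ for $Y^-(2)$. We fix $\gamma$ and the integers $d_j=y_j-x_j\ge0$, and consider the convex region
$$\mathcal C=\{x\in\mathbb R^k:\ x_j>y_{j+1}\text{ for }j<k,\quad x_k\ge0,\quad x_k>|\gamma|-\hf\}.$$
By a theorem of Molev, $V_\lambda^\mu$ is a direct sum of chains with $x\in\mathcal C$, one for each possible value of $\sigma$. The string $\Sigma_j$ is a translate of the set of possible values of $\lambda'_j$.

Theorem B of \cite{RZ1} and Theorem 2 of \cite{RZ2} provide some complex path from this point $x$ to infinity on which the spectrum is simple. The eigenlines tend to products of weight lines, and in this way they receive intermediate rows. The result depends a priori on the path. Our first theorem removes this dependence and describes the spectrum.

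\medskip
\noindent\textbf{Theorem A.} \textit{Let $x\in\mathcal C$.
\begin{enumerate}
\item[(i)] The algebra $\B^\mp$ has simple spectrum in $M$. Its joint eigenvalues are exactly the solutions of $\det J_1=\dots=\det J_k=0$, where $J_j$ is the Jacobi matrix of size $d_j+1$ defined in Section~\ref{ss:jacobi}. All these solutions are real.
\item[(ii)] Let $\nu_j$ be the number of positive eigenvalues of $(-1)^{j-1}J_j$. The \emph{index} $\nu=(\nu_1,\dots,\nu_k)$ is a bijection from the set of eigenlines to $\prod_j\{0,\dots,d_j\}$, and it is preserved by parallel transport in $\mathcal C$.
\item[(iii)] Let $x_j=c_jt+O(1)$ with $c_1>\dots>c_k\ge0$ and $t\to+\infty$. Then the eigenline of index $\nu$ tends to the product of the $\mathfrak{sl}_2$-weight lines of weights $2\nu_j-d_j$.
\item[(iv)] For the eigenline of index $\nu$, the Baxter equation \eqref{TQ} has an even polynomial solution of degree $2\sum_j(d_j-\nu_j)$, unique up to a factor. Its roots are real and simple, and exactly $d_j-\nu_j$ of them lie in $(x_j,y_j)$.
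\end{enumerate}}
\medskip

The deformation parameters $z_l$ of \cite{RZ1} act by $x_{k+1-l}\mapsto x_{k+1-l}-z_l$. The whole sector $0\ge z_1\ge\dots\ge z_k$ therefore lies in $\mathcal C$. So Theorem A proves \cite[Conjecture 1]{RZ1} under the sign condition $z_1\le0$. That conjecture was stated for all real $z_1>\dots>z_k$, and in this generality it is false, see Remark~\ref{counter}.

To the eigenline of index $\nu$ in a summand of $V_\lambda^\mu$ we attach the row $\lambda'$ whose $j$-th entry is the $(\nu_j+1)$-th smallest value allowed for the given $\sigma$. We call it the \emph{spectral row}. By (iii), it is the row obtained by the procedure of \cite{RZ1,RZ2} along any path in the sector that goes to infinity as in (iii).

\subsection{Relation to crystals.}

Littelmann \cite{L} identified $B(\lambda)$ with the set of patterns by means of string parameters, see Section~\ref{ss:litt}. Our main result is \cite[Conjecture 2]{RZ1}, together with its type D version from \cite{RZ2}.

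\medskip
\noindent\textbf{Theorem B.} \textit{Let $\g_n$ be of type B, C or D, and let $\lambda$ be any dominant integral weight. The map that sends an eigenline of $\A$ in $V_\lambda$ to the pattern formed by its spectral rows is an isomorphism from the crystal $\E(\lambda)$ to Littelmann's crystal of patterns.}
\medskip

In the proof we follow an eigenline of the two-point Gaudin algebra in $V_\lambda\otimes W$. By \cite{HKRW} this motion computes the tensor product of crystals. We show that the moving line also gives an eigenvalue of $\B^\mp$ in a chain with one additional string of two points. The position of that string is the eigenvalue of the quadratic Hamiltonian. An inertia count keeps it away from the strings below it, so their indices are preserved. This suffices for an induction on $\lambda$.

\subsection{Earlier work.}

The last section of \cite{RZ2} outlines an approach to path independence through cyclic vectors and Hermitian forms, and leaves the proof open. For untwisted Yangians, simplicity of spectra was studied in \cite{Ma,IMR}. Our proof of Theorem A follows Klein's oscillation theorem for multiparameter eigenvalue problems \cite{At}, and part (iv) is a difference analogue of the Heine--Stieltjes theorem \cite[\S6.8]{Sz}. The determinant equations come from Sklyanin's reflection algebra \cite{Sk} and fusion \cite{KRS}. Equations of this kind are familiar in separation of variables, see for instance \cite{MN}. In type A, Gaudin transport through tensor products was related to the RSK correspondence in \cite{BGW}.

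\subsection{The paper is organized as follows.}

Section 2 contains the formulas we need for twisted Yangians. Section 3 deals with Gaudin algebras and crystals. Theorems A and B are proved in Sections 4 and 5.

\section{Twisted Yangians.}

\subsection{The transfer matrix.}

Put $\varsigma=1$ in the orthogonal case and $\varsigma=-1$ in the symplectic case. Let $A\mapsto A^t$ be transposition with respect to the invariant form on $W$. Label the factors of $W\otimes W$ by $0$ and $1$. Let $P$ be the flip and $Q$ its partial transpose. Then $PQ=QP=\varsigma Q$, $Q^2=NQ$, $A_0Q=A_1^tQ$ and $\tr_0P=\tr_0Q=1$.

A module $V$ over $Y^\mp(N)$ is given by an operator $S(u)=(s_{ab}(u))$ on $V\otimes W$ that satisfies the reflection equation and the symmetry relation
\begin{equation}\label{sym}
S^t(u)=S(-u)+\varsigma K(u),\qquad K(u):=\frac{S(u)-S(-u)}{2u},
\end{equation}
see \cite{M2}. We allow ourselves to multiply $S(u)$ by even scalar functions. The \emph{corner} $(s_{ab}(u))_{a,b=\pm1}$ makes $V$ a $Y^\mp(2)$-module. By \eqref{sym} we have $K^t=-K$, and for $\chi^t=-\chi$
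$$\tau^\chi(u):=-\hf\tr\chi K(u)=-\frac{\tr\chi S(u)}{2u-\varsigma}.$$
This function is even. We write $\tau=\tau^{\chi_0}$, where $\chi_0=F_{11}$. It depends only on the corner. The commutative algebra $\B^\mp$ is generated by the coefficients of $\tau(u)$ and the center \cite{NO,RZ1}.

For $a\in\C$ the space $V\otimes W_1$ is again a module, with auxiliary space $W_0$ and
\begin{equation}\label{Sa}
S_a(u)=(u-a-P)\,S_0(u)\,(u+a+Q).
\end{equation}

\begin{lemma}\label{site}
The transfer matrix of \eqref{Sa} is
$$\tau_a^\chi(u)=(u^2-a^2)\,\tau^\chi(u)+\frac{(u+a)S(u)+(u-a)S(-u)}{2u}\,\chi,$$
where $S(\pm u)$ and $\chi$ now act in $V\otimes W_1$.
\end{lemma}

\begin{proof}
We have $\tr_0\chi_0'PS_0=S\chi$, $\tr_0\chi_0'S_0Q=-S^t\chi$ and $\tr_0\chi_0'PS_0Q=-\varsigma S\chi$, where $\chi'_0$ denotes $\chi$ acting in $W_0$. Hence
$$\tr_0\chi'_0S_a(u)=(u^2-a^2)\tr\chi S(u)-\bigl((u+a-\varsigma)S(u)+(u-a)S^t(u)\bigr)\chi.$$
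By \eqref{sym} the last bracket equals $(1-\frac{\varsigma}{2u})\bigl((u+a)S(u)+(u-a)S(-u)\bigr)$.
\end{proof}

Write $W=\C^2\oplus W'$ with $\C^2=\langle v_1,v_{-1}\rangle$. It follows from \eqref{Sa} that
\begin{equation}\label{cornerW}
\text{on }V\otimes W'\text{ the corner of }S_a(u)\text{ acts as }(u^2-a^2)\,s_{ab}(u)\otimes1 .
\end{equation}
By Lemma~\ref{site}, the projection $V\otimes W\to V\otimes\C^2$ intertwines $\tau_a(u)$ with the operator given by the same formula for $N=2$.

\subsection{Chains.}

Let $N=2$. On $M[x_j,y_j]$ put $T_j(u)=(u\delta_{ab}+E_{ab})_{a,b=\pm1}$ and $\mathsf h_j=E_{-1,-1}-E_{11}$. The chain \eqref{chain} is defined by
\begin{equation}\label{Schain}
S(u)=(-1)^k\,T(u)\Bigl(1-\frac{\gamma\chi_0}{u+1/2}\Bigr)T^t(-u),\qquad T=T_k\cdots T_1 .
\end{equation}
In the notation of \cite{RZ1}, $M[x,y]=L(-x,-y)$ and $\C_\gamma=W(\hf-\gamma)$. The center of $Y^\mp(2)$ acts on a chain by scalars. Adding a left factor $M[a,a+1]$ is the operation \eqref{Sa}.

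The leading term of $\tau(u)$ is $(\gamma+\sum_j\mathsf h_j)u^{2k-2}$. We call the eigenvalues of $\gamma+\sum_j\mathsf h_j$ \emph{weights}. On the vector of top weight,
\begin{equation}\label{top}
s_{11}(u)=\Bigl(1-\frac{\gamma}{u+1/2}\Bigr)\prod_j(u-y_j)(u+x_j).
\end{equation}

\subsection{Multiplicity spaces.}\label{ss:mult}

We use the form $(X,Y)=\hf\tr_WXY$ and its Casimir tensor $\Omega$. On $W\otimes W$ we have $\Omega=P-Q$. Let $\rho$ be the half-sum of positive roots, and put
$$\kappa=\frac{N-\varsigma}2,\qquad L=\Omega+\kappa,\qquad l_j=\lambda_j+\rho_j,\qquad m_j=\mu_j+\rho_{j+1}.$$
The module $V_\lambda\otimes W$ is multiplicity free. The operator $L$ equals $\hf\pm l_j$ on the summand $V_{\lambda\pm\epsilon_j}$. It equals $0$ on the summand $V_\lambda$, which can occur only in type B.

We realize $V_\lambda^\mu$ as the space of $\g_{n-1}$-highest vectors of weight $\mu$ in $V_\lambda$. Let $\V$ be the analogous subspace of $V_\lambda\otimes W$. Then
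$$\V=\V_0\oplus\V',\qquad\V_0=V_\lambda^\mu\otimes\C^2,\qquad\V'=\V\cap(V_\lambda\otimes W').$$
Let $L'$ be the compression of $L$ to $\V'$. The space $\V'$ is the sum of the spaces $V_\lambda^{\mu\mp\epsilon_j}$, on which $L'=\hf\pm m_j$. In type B there may be one more summand $V_\lambda^\mu$, on which $L'=1$.

Up to an even scalar factor, the homomorphism $Y^\mp(N)\to U(\g_n)$ of \cite{MO}, which is the one used in \cite{RZ1,RZ2}, acts on $V_\lambda$ by
$$S^\lambda(u)=c_\lambda(u)\,(u+L)^{-1},\qquad c_\lambda(u)=\phi(u)\prod_{j=1}^n\bigl((u+\hf)^2-l_j^2\bigr).$$
Here $\phi(u)=u$, $u+\hf$, $(u+\hf)^{-1}$ in types B, C, D respectively.

\begin{prop}[Molev \cite{M1}; see {\cite[Theorems 3, 4]{RZ1}}, {\cite[Proposition 1]{RZ2}}]\label{molev}
The $Y^\mp(2)$-module $V_\lambda^\mu$ is a direct sum of irreducible chains, one for each value of $\sigma$ taken by an intermediate row. The string $\Sigma_j$ consists of the numbers $\lambda'_j+\rho_j-\hf+\delta_{jk}\,\sigma/2$, where $\lambda'$ runs over the rows with this $\sigma$. The parameter $\gamma$ is $0$ in type C and for integer weights in type B, it is $\hf-\sigma$ for half-integer weights in type B, and it is $\sgn(\lambda_n\mu_{n-1})\min(|\lambda_n|,|\mu_{n-1}|)$ in type D.
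\end{prop}

Weights in these chains are eigenvalues of $F_{11}$. The two summands in type B have weights in different classes modulo $2\Z$. We also have
\begin{equation}\label{ends}
y_1+\hf=l_1,\qquad x_j-\hf=\max(l_{j+1},m_j),\qquad y_{j+1}+\hf=\min(l_{j+1},m_j)\qquad(j<k).
\end{equation}
In particular $x\in\mathcal C$.

\begin{rem}
The sources use other scalar normalizations of $S(u)$, so we check that $S^\lambda$ agrees exactly with \eqref{Schain}. The top weight of $V_\lambda^\mu$ is $\eta_{\max}=\lambda_1-\sum_{j<n}|\lambda_{j+1}-\mu_j|$. Put $s_j=\sgn(\mu_j-\lambda_{j+1})$ and consider the subspace of $\V$ of weight $\eta_{\max}+1$. It meets $\V_0$ in a line. On it $L$ has the eigenvalues $\hf+l_1$ and $\hf+s_jl_{j+1}$, while $L'$ has the eigenvalues $\hf+s_jm_j$, where $j$ runs over the indices with $s_j\ne0$. Cramer's rule for $(u+L)^{-1}$ now gives \eqref{top}.
\end{rem}

The next lemma is a computation with the Jucys--Murphy elements of \cite{N}.

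\begin{lemma}\label{fusion}
Let $h=l_j+\hf$. On the summand $V_{\lambda+\epsilon_j}\subset V_\lambda\otimes W_1$ we have
$$S^\lambda_{-h}(u)=\bigl(u^2-(h-1)^2\bigr)\,S^{\lambda+\epsilon_j}(u).$$
\end{lemma}

\begin{proof}
Let $L_0$ and $L_1$ be the copies of $L$ on $V_\lambda\otimes W_0$ and $V_\lambda\otimes W_1$. The operator $L$ for the module $V_\lambda\otimes W_1$ is $\tilde L=L_0+P-Q$. It commutes with $L_1$, and $Q(\tilde L+L_1)=0$. On $\ker(L_1-h)$ we therefore have
$$(u+L_0)(u+h+P)=(u+h)(u+\tilde L+Q),\qquad(u-h+Q)(u+\tilde L)=(u-h)(u+\tilde L+Q).$$
It follows that, on this kernel,
$$(u+h-P)(u+L_0)^{-1}(u-h+Q)=\frac{(u-h)\bigl((u+h)^2-1\bigr)}{u+h}\,(u+\tilde L)^{-1}.$$
It remains to use $c_{\lambda+\epsilon_j}/c_\lambda=\frac{(u+h+1)(u-h)}{(u+h)(u-h+1)}$.
\end{proof}

\section{Gaudin algebras and crystals.}

\subsection{The crystal of eigenlines.}\label{ss:hkrw}

Let $\chi$ be a regular dominant real Cartan element. The inhomogeneous Gaudin algebra $\A_\chi(z)\subset U(\g_n)^{\otimes2}$ is generated by the images of the Feigin--Frenkel center under the maps
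\begin{equation}\label{ev}
X[-r]\mapsto\frac{X^{(1)}}{w^r}+\frac{X^{(2)}}{(w-z)^r}+\delta_{r1}(\chi,X),\qquad w\ne0,z .
\end{equation}
We use the following results of \cite{HKRW}, in particular Theorems 12.3 and 12.5 there.

\begin{enumerate}
\item[(H1)] The eigenlines of $\A_\chi$ in $V_\lambda$ form a crystal isomorphic to $B(\lambda)$. As $\ve\to0$, the eigenlines of $\A_{\chi_\ve}$ tend to those of $\A$, and this identifies the crystals.
\item[(H2)] Restriction of the crystal $\E(\lambda)$ to $\g_{n-1}$ agrees with the decomposition $V_\lambda=\bigoplus_\mu V_\lambda^\mu\otimes V_\mu$. That is, each eigenline in $V_\lambda^\mu$ gives a component $\E(\mu)$.
\item[(H3)] The algebra $\A_\chi(z)$ has simple spectrum in $V_\lambda\otimes W$ for $z>0$, and its eigenlines extend continuously to $z\in[0,\infty]$. At $z=\infty$ they are products of eigenlines of $\A_\chi$. At $z=0$ they are the eigenlines of $\A_\chi$ in the irreducible summands. Transport from $\infty$ to $0$ is an isomorphism from $B(\lambda)\otimes B(\epsilon_1)$ to the disjoint union of the crystals of the summands.
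\end{enumerate}

Changing the sign of $z$ reverses the order of the factors in (H3). With our signs the tensor product is Kashiwara's, in which $b\mapsto b\otimes b_\omega$ commutes with the raising operators when $b_\omega$ is a highest element. One sees this on the two-dimensional space of weight $\lambda+\epsilon_2$ with $\lambda_1>\lambda_2$. There the larger eigenvalue of $L+z\chi^{(2)}$ joins $V_{\lambda+\epsilon_1}$ to the line $V_\lambda(\lambda-\epsilon_1+\epsilon_2)\otimes v_1$.

\subsection{Some Gaudin Hamiltonians.}

Choose root vectors with $(e_\alpha,f_\alpha)=1$, and let $\Delta$ be the coproduct.

\begin{lemma}\label{ham}
The eigenlines of $\A_\chi(z)$ in $V_\lambda\otimes W$ consist of weight vectors. They are also eigenlines of
$$H=L+z\chi^{(2)},\qquad G_Y=zY^{(2)}+\sum_{\alpha>0}\frac{\alpha(Y)}{\alpha(\chi)}\Delta(e_\alpha f_\alpha),\qquad \tau^\chi(u)+\frac{K(u)}z,$$
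where $Y$ is any Cartan element and $K$ is built from $S^\lambda$. If $\psi$ lies on such a line and $H\psi=h\psi$, then
\begin{equation}\label{key}
\tau^\chi_{-h}(u)\psi=(u^2-h^2)\Bigl(\tau^\chi(u)+\frac{K(u)}z\Bigr)\psi-\frac{(u-h)c_\lambda(u)+(u+h)c_\lambda(-u)}{2uz}\,\psi .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{ev} to a homogeneous generator of the center, of degree $d$, whose symbol is a basic invariant $\Phi$. Put $Y=d\Phi(\chi)$. Such elements $Y$ span the Cartan subalgebra $\mathfrak h$.

At $w=\infty$ the coefficient of $w^{-1}$ is $\Delta(Y)$. The Hessian of $\Phi$ at $\chi$ acts on $e_\alpha$ and $f_\alpha$ by $\alpha(Y)/\alpha(\chi)$, so the coefficient of $w^{-2}$ is $G_Y$ modulo $\Delta U(\mathfrak h)$. These are the well-known dynamical Hamiltonians. On a weight space $H$ differs from $G_\chi$ by a scalar.

At $w=0$ the coefficient of $w^{1-d}$ has the form
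\begin{equation}\label{Xth}
\vartheta(\chi)\otimes1-z^{-1}\sum_a\vartheta(X_a)\otimes X^a .
\end{equation}
Here $X_a$, $X^a$ are dual bases, and $\vartheta\in\operatorname{Hom}_{\g_n}(\g_n,U(\g_n))$ has symbol $d\Phi$. By Kostant's theorem \cite{Ko}, these $\vartheta$ generate $\operatorname{Hom}_{\g_n}(\g_n,U(\g_n))$ over the center of $U(\g_n)$; compare \cite[Lemma 1]{RZ1}. So \eqref{Xth} preserves the eigenlines for every $\vartheta$. Since $K(u)$ is invariant and $K^t=-K$, we can write $K(u)=\sum_a\vartheta(X_a)\otimes X^a$. Then \eqref{Xth} equals $-\tau^\chi(u)-K(u)/z$.

Finally, $\chi^{(2)}\psi=z^{-1}(h-L)\psi$ gives
$$S^\lambda(u)\chi^{(2)}\psi=z^{-1}\bigl((u+h)S^\lambda(u)-c_\lambda(u)\bigr)\psi.$$
Substituting this for $u$ and for $-u$ into Lemma~\ref{site}, we get \eqref{key}.
\end{proof}

\subsection{Littelmann's patterns.}\label{ss:litt}

We recall the construction of \cite[\S\S1, 6, 7]{L} in our numbering. Let $b\in B(\lambda)$ be $\g_{n-1}$-highest, of $\g_{n-1}$-weight $\mu$. Apply maximal powers of the raising operators in the order $1,\dots,n,k-1,\dots,1$. This gives the \emph{string datum}
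$$b=\tilde f_1^{a_1}\cdots\tilde f_n^{a_n}\tilde f_{k-1}^{\bar a_{k-1}}\cdots\tilde f_1^{\bar a_1}b_\lambda .$$
Put $\hat a_k=\bar a_k=a_n/2$ in type B and $\hat a_k=\bar a_k=a_n$ in type C. In type D let $\hat a_k$ and $\bar a_k$ be the maximum and the minimum of $a_{n-1},a_n$. Put $\hat a_j=a_j$ for $j<k$ and $\bar a_0=0$.

Littelmann proves that the data which occur are characterized by two conditions. First, $\hat a_1\ge\dots\ge\hat a_k\ge\bar a_k\ge\dots\ge\bar a_1\ge0$. Second, no exponent exceeds the pairing of its coroot with the weight of the element to which the operator is applied. Define the \emph{string row} of $b$ by
$$\lambda'_j=\lambda_j-\bar a_j+\bar a_{j-1}.$$
Then $\mu_j=\lambda'_{j+1}+\hat a_j-\hat a_{j+1}$ for $j<k$, and in type D also $\mu_{n-1}=\lambda_n+a_{n-1}-a_n$. The two conditions become \eqref{between}. So the string row is a bijection onto the set of intermediate rows. (In type D, using $a_{n-1}$ or $a_n$ in place of $\bar a_k$ only translates $\lambda'_k$ by a function of $\lambda,\mu$.) The $F_{11}$-weight of $b$ is
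\begin{equation}\label{weight}
\lambda_1-\hat a_1-\bar a_1=\eta_{\max}-2\sum_j(\overline\lambda_j-\lambda'_j)
\end{equation}
if $k\ge2$, and the right-hand side is valid for $k=1$ as well.

The pattern of an arbitrary element of $B(\lambda)$ consists of the string row of the highest element of its $\g_{n-1}$-component, followed by its pattern in that component.

Let $\boxed{i}\in B(\epsilon_1)$ be the element of weight $\epsilon_i$.

\begin{lemma}\label{crys}
Let $i<k$. Let $b\in B(\lambda+\epsilon_i)$ be $\g_{n-1}$-highest, and suppose that the entry $\lambda'_i$ of its string row is not the smallest allowed by \eqref{between}. Then $\lambda$ is dominant and $b=b'\otimes\boxed{i}$ in $B(\lambda)\otimes B(\epsilon_1)$, where $b'$ is $\g_{n-1}$-highest and has the same string datum as $b$.
\end{lemma}

\begin{proof}
Put $\omega_i=\epsilon_1+\dots+\epsilon_i$. Keep the string datum and subtract $\omega_i$ from the highest weight. This lowers by $1$ the first $i$ entries of the top row and of $\lambda'$, and the first $i-1$ entries of $\mu$. By assumption the inequalities \eqref{between} survive. So the datum belongs to an element $b''\in B(\lambda-\omega_{i-1})$. Tensoring on the right with a highest element preserves string data. Hence $b=b''\otimes b_{\omega_i}=b''\otimes b_{\omega_{i-1}}\otimes\boxed{i}$, and we take $b'=b''\otimes b_{\omega_{i-1}}$.
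\end{proof}

\section{Proof of Theorem A.}

\subsection{Jacobi matrices.}\label{ss:jacobi}

For a chain \eqref{chain} with arbitrary complex $x_j$ put
\begin{gather*}
g=\gamma\prod_j(\hf-x_j)(y_j+\hf),\qquad E(w)=\frac{\Pi(w)}{1-4w^2},\\
\Pi(w)=\Bigl(1-\frac{\gamma^2}{w^2}\Bigr)\prod_j\bigl(w^2-(x_j-\hf)^2\bigr)\bigl(w^2-(y_j+\hf)^2\bigr).
\end{gather*}
Given a polynomial $p$ of degree less than $k$, let $J_j=J_j(p)$ be the symmetric tridiagonal matrix indexed by $u\in\Sigma_j$ with entries
\begin{equation}\label{J}
(J_j)_{uu}=\frac{g}{u^2-1/4}+p(u^2),\qquad(J_j)_{u,u+1}=\sqrt{E(u+\hf)} .
\end{equation}
We read the entries at $u=x_j+s$ as functions of $x$ and cancel common factors before specializing $x$. This matters only for $s=0$: the factor $x_j-\hf$ cancels in the diagonal entry, and $x_j$ cancels in $E(x_j+\hf)$. The diagonal entries and the squares of the off-diagonal entries of $J_j$ are then regular whenever $x_j\ge0$.

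\begin{prop}\label{det}
On any chain, $\tau(u)=\frac g{u^2-1/4}+p(u^2)$, where $p$ is an operator-valued polynomial of degree less than $k$. If $x_j\ge0$, then $\det J_j(p)=0$.
\end{prop}

\begin{proof}
Both statements are algebraic in $x$, so we may take $x$ generic.

\emph{Two-point strings.} Suppose first that all factors have the form $M[a,a+1]$. Put $C=1$ in the symplectic case and $C=\chi_0$ in the orthogonal case, acting in the auxiliary space. Put $\hat S(u)=S(u)C$. For $N=2$ we have $Q=C(1-P)C$, so
$$\hat S_a(u)=(u-a-P)\,\hat S_0(u)\,(u+a+1-P).$$
Induction on the number of factors gives two facts. First,
\begin{equation}\label{unit}
\hat S(w-\hf)\,\hat S(-w-\hf)=\Pi(w).
\end{equation}
Second, the residue of $S(u)$ at $u=-\hf$ is $-g\chi_0$. The second fact gives the asserted form of $\tau$.

Lemma~\ref{site} gives $\tau_a(a)=\hat S(a)C\chi_0$. At $u=-a-1$ the last factor of $\hat S_a(u)$ is $-P$. Taking the trace and using evenness, we find
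$$\tau_a(a+1)=\frac{(2a+1)C\chi_0+\tr C\chi_0}{2a+2+\varsigma}\,\hat S(-a-1)=C\chi_0\,\hat S(-a-1).$$
By \eqref{unit}, the product $\tau_a(a)\tau_a(a+1)$ is the value of $\Pi(a+\hf)$ for the chain without the factor $M[a,a+1]$. This is $E(a+\hf)$ for the whole chain. For generic parameters the order of the factors does not change the isomorphism class of the $Y(2)$-module \cite{M2}. Thus for every factor $M[a,a+1]$ we have
\begin{equation}\label{inv}
\tau(a)\,\tau(a+1)=E(a+\hf),\qquad E(a-\hf)=E(a+\tfrac32)=0 .
\end{equation}

Fix $d\ge0$. Let $\Gamma(u)$ be the tridiagonal determinant with diagonal $\tau(u),\dots,\tau(u+d)$ and off-diagonal products $E(u+\hf),\dots,E(u+d-\hf)$. Suppose that $u+s=a$ with $0\le s<d$. By \eqref{inv} the matrix splits off a singular $2\times2$ block, so $\Gamma(u)=0$. Hence $\Gamma$, as a function of $u$ and of the independent parameters $a$, is divisible by each linear form $u+s-a$.

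\emph{Arbitrary strings.} Comparing highest weights, we see that $M[x,y]$ is a subquotient of $\bigotimes_{a=x}^{y-1}M[a,a+1]$, up to a scalar factor in $T(u)$. So $M$ is a subquotient of a chain $\tilde M$ of two-point strings. On this subquotient
$$\tilde S(u)=f(u)S(u),\qquad f(u)=\prod_j\frac{\prod_{a=x_j}^{y_j-1}(u^2-a^2)}{u^2-x_j^2}.$$
One checks that $\tilde g=f(\hf)g$ and $\tilde E(w)=f(w-\hf)f(w+\hf)E(w)$. This gives the form of $\tau$ on $M$.

Now take $d=d_j$. Then $\tilde\Gamma(u)=\Gamma(u)\prod_{s=0}^df(u+s)$. Before specialization $\tilde\Gamma$ is divisible by $\prod_{s=0}^{d-1}(u+s-a_s)$, where $a_s$ is the parameter that becomes $x_j+s$. So $\tilde\Gamma$ vanishes at $u=x_j$ to order at least $d$. The product $\prod_sf(u+s)$ has order exactly $d-1$ there. Therefore $\det J_j=\Gamma(x_j)=0$.
\end{proof}

\subsection{The index.}

Let $x\in\mathcal C$, and let $w=u+\hf$ with $u,u+1\in\Sigma_j$. In $\Pi(w)$ the two factors belonging to $\Sigma_j$ have opposite signs, the two factors belonging to any other string have equal signs, and $w>|\gamma|$. Hence $E(w)>0$. This remains true for $u=x_j=0$ after the cancellation.

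So for real $p$ the matrix $J_j$ is real symmetric with positive off-diagonal entries. The eigenvalues of such a matrix are simple. In particular, \emph{the inertia is constant in a continuous family of singular matrices of this kind.} Note also that the intervals $I_j=[x_j^2,y_j^2]$ are disjoint.

\begin{lemma}\label{klein}
Every complex solution $p$ of $\det J_1=\dots=\det J_k=0$ is real. Distinct solutions have distinct indices.
\end{lemma}

\begin{proof}
Let $J_j\zeta=0$ with $\zeta\ne0$. Then
$$0=\operatorname{Im}\langle\zeta,J_j\zeta\rangle=\sum_u|\zeta_u|^2\,(\operatorname{Im}p)(u^2).$$
So $\operatorname{Im}p$ has a zero in each $I_j$. Its degree is less than $k$, hence it vanishes.

Let $p$ and $p'$ have the same index. If $p>p'$ on $I_j$, then each eigenvalue of $J_j(p)$ exceeds the corresponding eigenvalue of $J_j(p')$. This is impossible, since both matrices have the eigenvalue $0$ in the same position. The same holds for $p<p'$. So $p-p'$ has a zero in each $I_j$, and $p=p'$.
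\end{proof}

\subsection{Asymptotics of the eigenbasis.}

By Proposition~\ref{det} and Lemma~\ref{klein}, each joint eigenvalue of $\B^\mp$ in $M$ has an index and is determined by it. The joint eigenvalues, counted with multiplicities, depend continuously on $x$, and the index is locally constant. So the multiplicity of each index $\nu$ is constant on $\mathcal C$. We compute it at infinity, as in \cite[\S4.1]{RZ1}.

Let $x_j=c_jt+O(1)$ as in (iii). Expanding \eqref{Schain} to first order in $t^{-1}$, we get
$$t^{2-2k}\,\tau(t\zeta)\longrightarrow\prod_r(\zeta^2-c_r^2)\Bigl(\frac\gamma{\zeta^2}+\sum_j\frac{\mathsf h_j}{\zeta^2-c_j^2}\Bigr),$$
coefficientwise after clearing the denominator $\zeta^2-1/(4t^2)$. Put $\pi_j=\prod_{r\ne j}(c_j^2-c_r^2)$. Its sign is $(-1)^{j-1}$. If $c_j>0$, then
$$t^{2-2k}\tau(x_j+s)\to\pi_j\mathsf h_j,\qquad t^{4-4k}E(x_j+s-\hf)\to\pi_j^2\,s(d_j+1-s).$$

Suppose that $c_k>0$. The operators $\mathsf h_j$ have simple joint spectrum. Hence $\B^\mp$ has simple spectrum for large $t$, and its eigenlines tend to products of weight lines. On such a line $(-1)^{j-1}t^{2-2k}J_j$ tends to $|\pi_j|(\mathsf h_j\pm Z)$, where $Z$ has zero diagonal and off-diagonal entries $\sqrt{s(d_j+1-s)}$. This is the matrix of $e+f$ in the $(d_j+1)$-dimensional $\mathfrak{sl}_2$-module, so its eigenvalues are $d_j,d_j-2,\dots,-d_j$. Thus $\mathsf h_j=2\nu_j-d_j$.

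Every index therefore has multiplicity one. By Lemma~\ref{klein} there are no further solutions of the determinant equations. This proves (i), (ii), and (iii) for $c_k>0$. By continuity, the eigenline of index $\nu$ has weight
\begin{equation}\label{wtspec}
\gamma+\sum_j(2\nu_j-d_j)
\end{equation}
everywhere on $\mathcal C$. If $c_k=0$, the same argument applies to $\mathsf h_1,\dots,\mathsf h_{k-1}$, and \eqref{wtspec} determines $\mathsf h_k$. This completes (iii).

In $V_\lambda^\mu$, formula \eqref{wtspec} says that the spectral row also satisfies the weight formula on the right of \eqref{weight}. In type B the two summands are separated by their weights, so the spectrum stays simple on their direct sum under deformation.

\subsection{The Baxter polynomial.}

Put $A(u)=-s_{11}(u)/2u$, with $s_{11}(u)$ given by \eqref{top}. For an eigenvalue $\tau(u)$ of index $\nu$, the Baxter equation is
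\begin{equation}\label{TQ}
\mathcal D\Q(u):=\tau(u)\Q(u)-A(u)\Q(u+1)-A(-u)\Q(u-1)=0 .
\end{equation}
Put $\delta=\sum_j(d_j-\nu_j)$, and let $\mathcal P_r$ be the space of even polynomials of degree at most $2r$. For even $\Q$ the poles of $\mathcal D\Q$ cancel. By \eqref{wtspec} its leading term cancels too when $\Q$ has degree $2\delta$. So $\mathcal D\mathcal P_\delta\subset\mathcal P_{\delta+k-2}$.

We have $A(y_j)=A(-x_j)=0$ for generic $x$, and $A(u)A(-u-1)=E(u+\hf)$. Hence
$$(\mathcal D\Q)|_{\Sigma_j}=J'_j\,(\Q|_{\Sigma_j})$$
for a tridiagonal matrix $J'_j$ similar to $J_j$. By continuity this holds on all of $\mathcal C$. The matrix $(-1)^{j-1}J'_j$ has negative off-diagonal entries and exactly $d_j-\nu_j$ negative eigenvalues. By Sturm's theorem, its left and right null vectors change sign exactly $d_j-\nu_j$ times.

The left null vectors define $k$ functionals on polynomials, and these vanish on the image of $\mathcal D$. A nonzero linear combination of them is a signed measure on $[0,\infty)$ with at most $\delta+k-1$ sign changes. Such a measure cannot annihilate $\mathcal P_{\delta+k-1}$. So the functionals are independent on $\mathcal P_{\delta+k-1}$, and they have rank at least $k-1$ on $\mathcal P_{\delta+k-2}$. Therefore $\dim\mathcal D\mathcal P_\delta\le\delta$, and \eqref{TQ} has a nonzero solution $\Q\in\mathcal P_\delta$.

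On each $\Sigma_j$ such a solution either vanishes identically or changes sign $d_j-\nu_j$ times. It has at most $\delta$ roots as a polynomial in $u^2$. So the first case cannot occur, and $\Q$ has exactly $d_j-\nu_j$ simple roots in $(x_j,y_j)$ and no others apart from their negatives. Every nonzero solution in $\mathcal P_\delta$ thus has degree $2\delta$, which gives uniqueness. Theorem A is proved. $\Box$

\begin{rem}\label{counter}
Take $\mathfrak{sp}_4$, $\lambda=(2,1)$ and $\mu=(1)$. Then $\Sigma_1=\{\frac52,\frac72\}$ and $\Sigma_2=\{\frac12,\frac32\}$. On the two-dimensional space of weight $0$ the operator $\tau(u)$ does not depend on $u$, and $\tau^2=E(3)=45$. The eigenvalues $3\sqrt5$ and $-3\sqrt5$ have the rows $(2,0)$ and $(1,1)$.

Now deform with $z_1=3>z_2=0$. Then $x_2=-\frac52$, so $E(3)=0$ and $\tau$ is nilpotent on this space. The spectrum is not simple. Hence the sign condition cannot be dropped from \cite[Conjecture 1]{RZ1}.
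\end{rem}

\section{Proof of Theorem B.}

We identify $\E(\lambda)$ with $B(\lambda)$. By (H2), a $\g_{n-1}$-highest element $b$ of weight $\mu$ is an eigenline in $V_\lambda^\mu$. Let $\xi_b$ be a unit vector on it, for the usual contravariant Hermitian form, and let $\tau^b(u)$ be its eigenvalue. By (H2) and induction on $n$, it suffices to prove that the spectral row of $b$ equals its string row.

In Sections~\ref{ss:limit}--\ref{ss:inner} we fix $i<k$ and elements $b=b'\otimes\boxed{i}$ as in Lemma~\ref{crys}. Let $\eta$ be the $F_{11}$-weight of $b$ and $\mu$ its $\g_{n-1}$-weight. The $\g_{n-1}$-weight of $b'$ is $\mu-\epsilon_{i-1}$, which means $\mu$ when $i=1$.

The symbols $l_j,m_j,\Sigma_j,\V$ refer to the pair $(\lambda,\mu)$. We have $V_\lambda^\mu\ne0$: the $i$-th inequality $\underline\lambda_i\le\overline\lambda_i$ is supplied by $b'$, and the others by $b$. Put $H(z)=L+z\chi_0^{(2)}$ and $m_0=+\infty$.

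\subsection{Transport in the Gelfand-Tsetlin limit.}\label{ss:limit}

\begin{prop}\label{path}
There are a real number $h(z)$ and a real rational function $\theta(u;z)$ of $u$, both continuous in $z\in[0,\infty)$, with the following properties.
\begin{enumerate}
\item[(a)] For each $z$ there is a nonzero $\psi\in\V$ of weight $\eta$ with $H(z)\psi=h(z)\psi$ and $\tau_{-h(z)}(u)\psi=\theta(u;z)\psi$.
\item[(b)] $h(0)=l_i+\hf$ and $\theta(u;0)=\bigl(u^2-(h(0)-1)^2\bigr)\tau^b(u)$.
\item[(c)] As $z\to\infty$, we have $h(z)\to h_\infty:=m_{i-1}+\hf$ and $h(z)^{-2}\theta(u;z)\to(u^2/h_\infty^2-1)\,\tau^{b'}(u)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use an elementary fact. If a bounded family of matrix functions on a compact interval is equicontinuous, then so is any family of their continuous eigenvalues. Indeed, over a short subinterval the spectrum stays in a small neighbourhood of a set of bounded cardinality, and a continuous eigenvalue cannot leave a component of that neighbourhood. We apply this coefficientwise to functions of $u$, all of which become polynomials of bounded degree after multiplication by $u^2-\frac14$.

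We work in the weight space $(\eta,\mu)$ of $V_\lambda\otimes W$. By (H1) and (H3), for small $\ve>0$ there is a continuous unit eigenvector $\psi_\ve(z)$ of $\A_{\chi_\ve}(z)$, $z\in[0,\infty]$, such that, up to phases,
$$\psi_\ve(0)\to\xi_b,\qquad\psi_\ve(\infty)\to\xi_{b'}\otimes v_i\qquad(\ve\to0).$$

Let $\mathrm{Cas}'$ be the Casimir element of $\g_{n-1}$, and put $R=\hf\bigl(\Delta\mathrm{Cas}'-\mathrm{Cas}'(\mu)\bigr)$. On our weight space $R\ge0$, and its kernel lies in $\V$. Let $G_\ve(z)$ be the operator $G_{\chi_0}$ of Lemma~\ref{ham} for $\chi=\chi_\ve$. The ratio $\alpha(\chi_0)/\alpha(\chi_\ve)$ is $0$ for the roots of $\g_{n-1}$ and tends to $1$ for the other roots. So after adding a constant we have
\begin{equation}\label{G}
G_\ve(z)=H(z)-R+O(\ve),
\end{equation}
with an error term that does not depend on $z$.

Let $h_\ve(z)$, $\tilde h_\ve(z)$ and $\hat\theta_\ve(u;z)$ be the eigenvalues on $\psi_\ve(z)$ of $L+z\chi_\ve^{(2)}$, $G_\ve(z)$ and $\tau^{\chi_\ve}(u)+K(u)/z$. By \eqref{key} and continuity at $z=0$, the vector $\psi_\ve(z)$ is also an eigenvector of $\tau^{\chi_\ve}_{-h_\ve(z)}(u)$. Call the eigenvalue $\theta_\ve(u;z)$. All these eigenvalues are real for real $u$, because $L$, $K(u)$ and $\tau^{\chi_\ve}(u)$ are self-adjoint.

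On a compact interval $[0,z_1]$, the difference $h_\ve-\tilde h_\ve$ is a continuous eigenvalue of $R+O(\ve)$. It tends to $0$ at $z=0$. Hence it tends to $0$ uniformly, and all limit points of $\psi_\ve(z)$ lie in $\V$. By equicontinuity we can choose a sequence $\ve\to0$ along which $h_\ve$ and $\tilde h_\ve$ tend to a function $h$, and $\theta_\ve$ tends to a function $\theta$, uniformly on compact sets. We can also arrange that $\hat\theta_\ve\to\hat\theta$ uniformly on $[1,\infty]$. This proves (a), and (b) follows from Lemma~\ref{fusion}. Moreover $\hat\theta(u;\infty)=\tau^{b'}(u)$.

Let $i=1$. The functions $\tilde h_\ve(z)/z$ are equicontinuous on $[1,\infty]$ and equal $1$ at infinity. So $h(z)/z\to1$.

Let $i\ge2$. The resolvent $(G_\ve(z)-\sqrt{-1})^{-1}$ extends continuously to $z=\infty$, jointly in $(\ve,z)$. Its value there is the resolvent of the compression of $G_\ve(0)$ to $V_\lambda\otimes W'$, extended by zero. Therefore $\lim_{z\to\infty}h(z)$ is the eigenvalue on $\xi_{b'}\otimes v_i$ of the compression of $L-R$. That compression is scalar on $V_{\mu-\epsilon_{i-1}}\otimes W'$, since it is a function of the Casimir elements of the two factors. Evaluating it on the component $V_\mu$ gives $m_{i-1}+\hf$.

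In both cases the second limit in (c) now follows from \eqref{key}.
\end{proof}

\subsection{A barrier for the quadratic Hamiltonian.}

Put $\beta=\hf(l_{i+1}+m_i+1)$. By \eqref{ends} we have $\beta\ge y_{i+1}+1$.

\begin{prop}\label{barrier}
Let $h(z)$, $z\ge0$, be a continuous eigenvalue of $H(z)$ in $\V$. If $h(z)>\beta$ for $z=0$ and for all large $z$, then $h(z)>\beta$ for all $z\ge0$.
\end{prop}

\begin{proof}
Let $q$ be the Hermitian form of $L-\beta$ on $\V$, and $q'$ its restriction to $\V'$. Put
$$\N=\ker(L-\beta),\qquad\N'=\ker(L'-\beta),\qquad\mathcal U=\{\psi\in\V:(L-\beta)\psi\in\V_0\}.$$
Thus $\mathcal U$ is the $q$-orthogonal complement of $\V'$. By Section~\ref{ss:mult}, $\N$ and $\N'$ vanish unless $\lambda_{i+1}=\mu_i$.

\emph{Step 1: $\N\cap\V'=0$.} Assume $\lambda_{i+1}=\mu_i$, so that $\N=V^\mu_{\lambda+\epsilon_{i+1}}$. Let $Y^\mp(2)$ act on $\V$ through the corner of $S^\lambda_{-\beta}(u)$. By Lemma~\ref{fusion} and \eqref{cornerW}, both $\N$ and $\V'$ are submodules. The action is $(u^2-(\beta-1)^2)S^{\lambda+\epsilon_{i+1}}(u)$ on the first and $(u^2-\beta^2)S^\lambda(u)$ on the second. Hence $\N\cap\V'$ is a submodule of $V^\mu_{\lambda+\epsilon_{i+1}}$ on which $s_{11}(\beta)=0$.

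If it were nonzero, then by Proposition~\ref{molev} it would contain the top vector of a summand. But $\beta>|\gamma|$, and $\beta$ lies on no string of $V^\mu_{\lambda+\epsilon_{i+1}}$, since the neighbouring endpoints are $\beta\pm1$. So \eqref{top} does not vanish at $u=\beta$, a contradiction.

\emph{Step 2: $q$ is semidefinite on $\mathcal U$, and its null vectors there form $\N\oplus\N'$.} Let $D_j$ be the number of values of $\lambda'_j$ allowed by \eqref{between}, and put $D=\prod_jD_j=\dim V_\lambda^\mu$. We have $\dim V^\mu_{\lambda+\epsilon_1}=D(1+1/D_1)$. For $2\le j\le i$,
$$\frac1D\Bigl(\dim V^\mu_{\lambda+\epsilon_j},\ \dim V_\lambda^{\mu-\epsilon_{j-1}}\Bigr)=
\begin{cases}(1-1/D_{j-1},\ 1-1/D_j)&\text{if }\lambda_j\ge\mu_{j-1},\\ (1+1/D_j,\ 1+1/D_{j-1})&\text{if }\lambda_j<\mu_{j-1}.\end{cases}$$
The sum telescopes:
\begin{equation}\label{tele}
\sum_{j\le i}\dim V^\mu_{\lambda+\epsilon_j}-\sum_{j<i}\dim V_\lambda^{\mu-\epsilon_j}=D(1+1/D_i).
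\end{equation}
On the spaces in \eqref{tele} the eigenvalues of $L$ and $L'$ exceed $\beta$. The only other eigenvalue of $L$ that can be at least $\beta$ is $l_{i+1}+\hf$. The only other eigenvalue of $L'$ that can exceed $\beta$ is $m_i+\hf$. We write $n_+$, $n_{\ge0}$ and so on for the numbers of eigenvalues of a form with the indicated sign.

If $\lambda_{i+1}<\mu_i$, then $\dim V_\lambda^{\mu-\epsilon_i}=D(1+1/D_i)$. So $n_+(q)=n_+(q')$. Both forms are nondegenerate, hence $q$ is negative definite on $\mathcal U$.

If $\lambda_{i+1}\ge\mu_i$, then $\dim V^\mu_{\lambda+\epsilon_{i+1}}=D(1-1/D_i)$. So $n_{\ge0}(q)=n_+(q')+2D$. Since $\dim\V=\dim\V'+2D$, this means $n_-(q)=n_{\le0}(q')$. Let $\mathcal M\subset\V'$ be the sum of the eigenspaces of $L'$ with eigenvalues at most $\beta$. By Step 1, $\mathcal M\oplus\N$ is a $q$-nonpositive subspace of the maximal possible dimension $n_{\le0}(q)$.

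Now let $\psi\in\mathcal U$ with $q(\psi)\le0$. Adjoining $\psi$ to $\mathcal M\oplus\N$ keeps it nonpositive, so $\psi\in\mathcal M\oplus\N$. Being $q$-orthogonal to $\V'$, the vector $\psi$ lies in $\N'\oplus\N$. Conversely, $\N'\oplus\N\subset\mathcal U$ and $q$ vanishes on it.

\emph{Step 3.} The eigenvalues of $H(z)$ form real analytic branches. The slopes of the branches through $(z,\beta)$ are the eigenvalues of the form $\langle\psi,\chi_0^{(2)}\psi\rangle$ on $\mathcal K_z=\ker(H(z)-\beta)$, see \cite[Ch.~II]{Ka}. For $z>0$ and $\psi\in\mathcal K_z$ we have $(L-\beta)\psi=-z\chi_0^{(2)}\psi$. So $\mathcal K_z\subset\mathcal U$, and this form equals $-q/z$.

By Step 2, all nonzero slopes have one sign, which does not depend on $z$. The number of zero slopes is the dimension of
$$\{(\psi,\psi')\in\N\oplus\N':(L-\beta)\psi'=-z\chi_0^{(2)}\psi\},$$
which does not depend on $z$ either. Taking $z$ generic, we see that it is the number of branches identically equal to $\beta$. Thus every other branch that meets the level $\beta$ crosses it transversally, and always in the same direction.

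If $h$ met the level $\beta$, it would reach the first meeting point along a decreasing branch and leave the last one along an increasing branch. This is impossible.
\end{proof}

\subsection{The inner entries of the spectral row.}\label{ss:inner}

\begin{prop}\label{inner}
The spectral rows of $b$ and $b'$ have the same $j$-th entry for every $j>i$.
\end{prop}

\begin{proof}
The pairs $(\lambda+\epsilon_i,\mu)$, $(\lambda,\mu)$ and $(\lambda,\mu-\epsilon_{i-1})$ have the same strings $\Sigma_j$, $j>i$, and the same $\gamma$. In type B one must also choose a summand, and $\sigma$ is determined by the parity of $\eta_{\max}$ minus the weight. This parity is the same for $b$, for $b'$, and for the weights $\eta\pm1$ in $V_\lambda^\mu$. We fix this $\sigma$. It remains to show that $J_j(b)$ and $J_j(b')$ have the same inertia for $j>i$.

Take $h=h(z)$ and $\theta=\theta(u;z)$ from Proposition~\ref{path}. Both $l_i$ and $m_{i-1}$ exceed $\max(l_{i+1},m_i)$. So Proposition~\ref{barrier} applies and gives
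\begin{equation}\label{above}
h(z)-1>y_{i+1}\qquad\text{for all }z\ge0 .
\end{equation}
Consider the \emph{extended chain}, obtained from the chosen summand of $V_\lambda^\mu$ by adding the left factor $M[-h,1-h]$. Its $g$ and $E$ are
$$g\cdot(\tfrac32-h)(h+\hf),\qquad E(w)\cdot\bigl(w^2-(h-\tfrac32)^2\bigr)\bigl(w^2-(h+\hf)^2\bigr).$$
By \eqref{above}, its Jacobi matrices on the strings $\Sigma_j$, $j>i$, have positive off-diagonal entries.

We need two observations. First, add a one-point string $\{a\}$ with $a>y_j$ to a chain. This multiplies $\tau(u)$ by $u^2-a^2$, which is negative on $\Sigma_j$. It multiplies $E(u+\hf)$ by $(u^2-a^2)((u+1)^2-a^2)$. So $J_j$ is replaced by a matrix congruent to $-J_j$.

Second, by \eqref{ends} the data $g,E$ of the extended chain have another description at special values of $h$.
\begin{itemize}
\item For $h=l_i+\hf$ they are the data of $(\lambda+\epsilon_i,\mu)$ with the added string $\{h-1\}$.
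\item For $h=m_r+\hf$ they are the data of $(\lambda,\mu-\epsilon_r)$ with the added string $\{h\}$.
\end{itemize}
Both statements are identities in $x_k$, so they respect the cancellations in \eqref{J}.

We claim that $\theta(u;z)$ has the form given in Proposition~\ref{det} for the extended chain, and that the corresponding matrices $J_j(z)$, $j>i$, are singular. Take $\psi$ from Proposition~\ref{path}(a). If its projection to $\V_0$ is nonzero, then that projection is an eigenvector in the extended chain, and Proposition~\ref{det} applies.

Otherwise $\psi\in\V'$ and $L'\psi=h\psi$. By \eqref{above}, $h=m_r+\hf$ and $\psi\in V_\lambda^{\mu-\epsilon_r}$, where either $r<i$, or $r=i$ and $\mu_i>\lambda_{i+1}$. In both cases the pair $(\lambda,\mu-\epsilon_r)$ has the same strings $\Sigma_j$, $j>i$, and $\psi$ lies in the summand with our $\sigma$. By \eqref{cornerW}, $\theta$ is $u^2-h^2$ times an eigenvalue of $\tau$ in that summand. The two observations prove the claim.

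So $J_j(z)$ is a continuous family of singular real Jacobi matrices with positive off-diagonal entries, and its inertia is constant. By Proposition~\ref{path}(b) and the observations, $J_j(0)$ is congruent to $-J_j(b)$. By Proposition~\ref{path}(c), the matrices $h(z)^{-2}J_j(z)$ tend to a Jacobi matrix with positive off-diagonal entries that is congruent to $-J_j(b')$. For $i\ge2$ this follows from the observations. For $i=1$ it follows from the displayed formulas for $g$ and $E$, with $h\to\infty$. Hence $J_j(b)$ and $J_j(b')$ have the same inertia.
\end{proof}

\subsection{End of the proof.}

We show by induction on $\sum_j|\lambda_j|$ that the spectral row and the string row of every $\g_{n-1}$-highest element of $B(\lambda)$ coincide. Fix $\mu$. Both rows are bijections onto the set of intermediate rows. So the passage from the string row to the spectral row is a permutation $\Theta$ of this set. By \eqref{weight} and \eqref{wtspec}, $\Theta$ preserves the sum of the entries.

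Let $\lambda'$ be the string row of $b$. Let $i$ be the least index below $k$ with $\lambda'_i>\underline\lambda_i$, and put $i=k$ if there is none. We claim that
$$\Theta(\lambda')_j=\lambda'_j\qquad\text{for all }j>i .$$
For $i=k$ there is nothing to prove. For $i<k$, Lemma~\ref{crys} gives $b=b'\otimes\boxed{i}$ with $b'\in B(\lambda-\epsilon_i)$. In the positions $j>i$, the string rows of $b$ and $b'$ agree because their string data are equal. Their spectral rows agree there by Proposition~\ref{inner}. The two rows of $b'$ coincide by induction. The claim follows.

Consequently $\sum_{j\le i}\Theta(\lambda')_j=\sum_{j\le i}\lambda'_j$. The entries $\lambda'_1,\dots,\lambda'_{i-1}$ are the smallest possible. So $\Theta(\lambda')_i\le\lambda'_i$, with equality only if $\Theta(\lambda')=\lambda'$. Thus $\Theta(\lambda')\le\lambda'$ in the lexicographic order read from the last entry. A permutation of a finite totally ordered set that increases no element is the identity. Theorem B is proved. $\Box$

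\end{document}
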